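\documentclass[a4paper,reqno,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.25in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theorema}{Theorem A}
\newtheorem*{theoremb}{Theorem B}
\newtheorem*{corthma}{Corollary to Theorem A}
\numberwithin{equation}{section}

\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Ind}{\mathrm{Ind}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\val}{\mathrm{val}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\FQ}{\mathbb{F}_Q}
\newcommand{\fK}{\mathfrak{K}}

\title[Integrality of tamely ramified representations of $\GL_2(D)$]{A short proof of the integrality of tamely ramified representations of $\GL_2(D)$}
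\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $D$ be a $p$-adic division algebra. Nadimpalli and Sheth proved that a tamely ramified smooth principal series of $\GL_2(D)$ has an invariant lattice exactly when it satisfies Emerton's conditions. We give a short, self-contained proof. The point is that the quadratic relation in the pro-$p$-Iwahori Hecke algebra forces every Hecke-stable lattice to generate an integral structure. We also give short proofs of their results on locally algebraic Steinberg and Speh representations.
\end{abstract}

\maketitle

\section{Introduction}

Fix finite extensions $E\supseteq F\supseteq\mathbb{Q}_p$. Write $\cO$ for the ring of integers of $E$, $\varpi_F$ for a uniformizer of $F$, and $q$ for the order of the residue field of $F$. A representation of a $p$-adic reductive group over $E$ is \emph{integral} if it is spanned by an invariant free $\cO$-submodule, called an \emph{integral structure}. Emerton showed that integrality of a locally algebraic representation imposes inequalities on the exponents of its Jacquet modules \cite[Lemma 4.4.2]{Eme}. The converse is expected for generic irreducible representations. For tamely ramified smooth principal series of $\GL_2(F)$ it was proved by Vign\'eras with coefficient systems \cite{Vig}, and again with Kirillov models in \cite{KdS,AKdS}.

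We work with $G=\GL_2(D)$, where $D$ is a central division algebra of dimension $d^2$ over $F$. Let $\tau_1,\tau_2$ be absolutely irreducible tamely ramified representations of $D^\times$, with central characters $\omega_{\tau_1},\omega_{\tau_2}$. For the unnormalized smooth induction $\Ind_B^G(\tau_1\otimes\tau_2)$ from the upper triangular subgroup, Emerton's conditions read
\begin{equation}\label{emerton}
(\omega_{\tau_1}\omega_{\tau_2})(\varpi_F)\in\cO^\times,\qquad q^{d^2}\omega_{\tau_1}(\varpi_F)\in\cO,\qquad \omega_{\tau_2}(\varpi_F)\in\cO.
\end{equation}
Our purpose is to give a simple proof of the main theorem of Nadimpalli and Sheth \cite{NS}.

\begin{theorema}[Theorem \ref{thm:ps}]
The representation $\Ind_B^G(\tau_1\otimes\tau_2)$, whether irreducible or not, is integral if and only if \eqref{emerton} holds.
\end{theorema}

A reducible principal series has two constituents, a Steinberg representation $\St(\tau)$ and a Speh representation $\Sp(\tau)$. Below, $\tau$ is absolutely irreducible and tamely ramified.

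\begin{corthma}[Corollary \ref{cor:stsp}]
If their central character is integral, then $\St(\tau)$ and $\Sp(\tau)$ are integral.
\end{corthma}

For completeness we also reprove the second result of \cite{NS}, where part (1) is obtained for $\dim\tau\le2$. This is not used for Theorem A.

\begin{theoremb}[Theorems \ref{thm:st} and \ref{thm:sp}]
The following representations are integral whenever their central character is integral:
\begin{enumerate}
\item $\St(\tau)\otimes\pi_{alg}$, for any $\tau$ and any irreducible algebraic representation $\pi_{alg}$;
\item $\Sp(\tau)\otimes E^4$, for $d=\dim\tau=2$, where $E^4$ is the standard representation.
\end{enumerate}
\end{theoremb}

The proof of Theorem A in \cite{NS} follows \cite{Vig}. One chooses a lattice $M$ in the space $V_1$ of pro-$p$-Iwahori invariants and must show that $(K\cdot M)\cap V_1=M$, where $K=\GL_2(\cO_D)$. This equality is the heart of the matter. It is checked there with an eigenbasis adapted to two lattices, Fourier transforms over the residue field, and Gauss sums. We use the same lattice but none of this analysis. Suppose that $M$ is stable under the Hecke operator $T_s$. By the quadratic relation, summing over the upper unipotent matrices of the residue field sends all of $K\cdot M$ into $T_sM$. Cancelling $T_s$ gives the equality (Lemma \ref{lem:key}). What remains is to inspect two $2\times2$ block matrices. The proof of Theorem A uses only the Bruhat--Tits tree and the standard decompositions of $G$, and it requires no enlargement of $E$.

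Several ingredients are not new. Lemma \ref{lem:tree} is the tree case of the exactness theorem of Schneider and Stuhler \cite{SS}, and Proposition \ref{prop:glue} is one direction of Vign\'eras' criterion \cite{Vig}. Both are proved here in a few lines. For $\GL_2(F)$, Vign\'eras showed that Hecke-stable lattices generate integral structures under a hypothesis on Gauss sums \cite{Vig2}. Hecke-stable lattices in principal series of $\GL_n(F)$ are constructed in \cite{GK}. Lemma \ref{lem:key} is an elementary relative, over $\cO$, of the results of Cabanes \cite{Cab} and Kohlhaase \cite{Koh} that recover a Hecke module from a representation it generates.

Part (1) of Theorem B also follows from Sorensen's global theorem \cite{Sor}. Our proof uses the dimension inequality of \cite{Hu,NS} to produce a linear form invariant under a Schottky group. This is a local version of the use of automorphic forms in \cite{Tei,Sor}.

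\medskip
\noindent\emph{Organization}: Section \ref{sec2} reduces integrality to the existence of a Hecke-stable lattice. Section \ref{sec3} writes down such a lattice, which proves Theorem A. Section \ref{sec4} is devoted to Theorem B.

\medskip
\noindent\textbf{Notation and convention}: Put $Q=q^d$. The ring of integers $\cO_D$ has residue field $\FQ$, and $[x]\in\cO_D$ is a multiplicative lift of $x\in\FQ$. We choose a uniformizer $\varpi_D$ with $\varpi_D^d=\varpi_F$ and view $D^\times$ diagonally in $G$. A representation of $D^\times$ is \emph{tamely ramified} if it is trivial on $1+\varpi_D\cO_D$. Write $B=TN$, with $T$ diagonal and $N$ unipotent, and put $N_0=N\cap K$. Let $K(1)$ be the kernel of $K\to\GL_2(\FQ)$, and put $I(1)=N_0K(1)$ and $I=(T\cap K)I(1)$. Set
\[
s=\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad t=\begin{pmatrix}0&1\\ \varpi_D&0\end{pmatrix},\qquad u_x=\begin{pmatrix}1&[x]\\0&1\end{pmatrix}\quad(x\in\FQ).
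\]
Then $t^2=\varpi_D$, and $1$ together with the $u_xs$ represents $K/I$. The groups $\fK_0=K\varpi_D^{\mathbb Z}$ and $\fK_1=It^{\mathbb Z}$ normalize $K(1)$ and $I(1)$ respectively.

A \emph{lattice} in a finite-dimensional $E$-space is a finitely generated $\cO$-submodule spanning it. For a group $H$, we write $H\cdot M$ for the $\cO$-span of the $H$-translates of $M$.

\section{Coefficient systems and a Hecke criterion for integrality}\label{sec2}

Let $\pi=\pi_{sm}\otimes\pi_{alg}$, where $\pi_{alg}$ is a finite-dimensional algebraic representation and $\pi_{sm}$ is smooth, admissible and generated by its $I(1)$-invariants. Put
\[
V_1=\pi_{sm}^{I(1)}\otimes\pi_{alg}\ \subseteq\ V_0=\pi_{sm}^{K(1)}\otimes\pi_{alg}.
\]
The Bruhat--Tits tree \cite[Chapter II, \S1]{Ser} has a vertex $v_0$ with stabilizer $\fK_0$, joined to $tv_0$ by an edge $e_0$ with stabilizer $\fK_1$. The group $G$ is transitive on oriented edges. Let $z=\diag(1,\varpi_D)$. The vertices at distance $n\geq1$ from $v_0$ form the $K$-orbit of $z^nv_0$, and the path from $v_0$ to $z^nv_0$ begins with $e_0$. Define $V_{gv_0}=gV_0$ and $V_{ge_0}=gV_1$. For a finite subtree $S$, let $V_S$ be the sum of the $V_w$ over the vertices $w$ of $S$.

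\begin{lemma}\label{lem:tree}
If an edge $e$ joins a vertex $v\notin S$ to $S$, then $V_v\cap V_S=V_e$.
\end{lemma}

\begin{proof}
We may assume that $\pi_{alg}$ is trivial and $(v,e)=(v_0,e_0)$. Clearly $V_e\subseteq V_v\cap V_S$. A vertex $w$ of $S$ has the form $kz^nv_0$ with $n\ge1$ and $k\in K$. The path to it begins with $e_0$, so $k\in I$. Since $z^nK(1)z^{-n}\supseteq N_0$, any $f\in V_w$ is fixed by $kN_0k^{-1}$. This group normalizes $K(1)$, so the average of $f$ over $K(1)$ is fixed by $kN_0k^{-1}K(1)=I(1)$. Thus averaging over $K(1)$ maps $V_S$ into $V_1$. It is also the identity on $V_0$, and the lemma follows.
\end{proof}

List the vertices $v_0,v_1,\dots$ in order of nondecreasing distance from $v_0$, and let $S_n$ be the subtree with vertices $v_0,\dots,v_n$. Then $\pi=\bigcup_nV_{S_n}$.

\begin{proposition}\label{prop:glue}
Let $M\subseteq V_1$ be a $\fK_1$-stable lattice with $(K\cdot M)\cap V_1=M$. Then $G\cdot M$ is an integral structure in $\pi$.
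\end{proposition}

\begin{proof}
The module $L=K\cdot M$ is finitely generated, and it is $\fK_0$-stable because $\varpi_D=t^2$. Put $L_{gv_0}=gL$ and $M_{ge_0}=gM$, so that $L_v\cap V_e=M_e$ whenever $v$ is an end of $e$. Let $\Lambda_n=L_{v_0}+\dots+L_{v_n}$. If $e$ joins $v=v_{n+1}$ to $S_n$, then Lemma \ref{lem:tree} gives
\[
L_v\cap E\Lambda_n\subseteq L_v\cap V_e=M_e\subseteq\Lambda_n.
\]
Hence $\Lambda_{n+1}\cap E\Lambda_n=\Lambda_n$. So $\Lambda_{n+1}/\Lambda_n$ is finitely generated and torsion-free, hence free. Therefore $G\cdot M=\bigcup_n\Lambda_n$ is free. It spans $\pi$ because $V_1$ generates $\pi$.
\end{proof}

The operator $\Sigma=\sum_{x\in\FQ}u_x$ maps $\pi_{sm}^{K(1)}$ to $\pi_{sm}^{I(1)}$. It satisfies $\Sigma u_x=\Sigma$, and it is multiplication by $Q$ on $\pi_{sm}^{I(1)}$. Let $T_s=\Sigma s$, an endomorphism of $\pi_{sm}^{I(1)}$. For $x\ne0$ we have
\begin{equation}\label{bruhat}
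su_xs=u_{1/x}\,s\,h_x,\qquad h_x=\begin{pmatrix}[x]&1\\0&-[x]^{-1}\end{pmatrix}\in I.
\end{equation}
So on $\pi_{sm}^{I(1)}$ the operator $\Sigma su_xs$ equals $T_sh_x$ if $x\neq0$, and $Q$ if $x=0$. Summing over $x$ gives the usual quadratic relation
\begin{equation}\label{quad}
T_s(T_s-C)=Q,\qquad C=\sum_{x\ne0}h_x.
\end{equation}
In particular, $T_s$ is invertible. The next lemma is the key step.

\begin{lemma}\label{lem:key}
Suppose that $\pi$ is smooth. If an $\cO$-submodule $M\subseteq V_1$ is stable under $I$ and $T_s$, then $(K\cdot M)\cap V_1=M$.
\end{lemma}

\begin{proof}
By \eqref{quad}, $QM\subseteq T_sM$. Since $K\cdot M=M+\sum_xu_xsM$, we get
\[
\Sigma(K\cdot M)=QM+T_sM=T_sM.
\]
If $f\in(K\cdot M)\cap V_1$, then $sf\in K\cdot M$, and so $T_sf=\Sigma sf\in T_sM$. As $T_s$ is injective, $f\in M$.
\end{proof}

\begin{theorem}\label{thm:hecke}
A smooth admissible representation $\pi$ generated by $V_1=\pi^{I(1)}$ is integral if and only if $V_1$ contains a lattice stable under $\fK_1$ and $T_s$.
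\end{theorem}

\begin{proof}
If $\Lambda$ is an integral structure, then $\Lambda\cap V_1$ is such a lattice. The converse follows from Lemma \ref{lem:key} and Proposition \ref{prop:glue}.
\end{proof}

\section{Integrality of smooth principal series}\label{sec3}

Let $W$ be the space of $\rho=\tau_1\otimes\tau_2$, and let $\pi=\Ind_B^G\rho$. Its elements are the locally constant $f:G\to W$ with $f(hg)=\rho(h)f(g)$ for $h\in B$, and $G$ acts by right translation. Since $G=BI(1)\sqcup BsI(1)$ and $\rho$ is tamely ramified, $f\mapsto(f(1),f(s))$ identifies $V_1$ with $W\oplus W$.

The subspace $0\oplus W$ generates $\pi$. Indeed, restriction to $sN\cong D$ identifies the functions supported in $BsN$ with $C_c^\infty(D,W)$. Under this identification $(0,b)$ is $b$ times the indicator function of $\cO_D$. The $B$-translates of these functions span $C_c^\infty(D,W)$. Finally, every element of $\pi$ is the sum of a function supported in $BsI(1)\subseteq BsN$ and one supported in $BI(1)\subseteq BsNs$.

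Put $\alpha=\tau_1(\varpi_D)\otimes1$ and $\beta=1\otimes\tau_2(\varpi_D)$. An element $h\in T\cap K$ acts on $V_1$ by $(a,b)\mapsto(\rho(h)a,\rho(shs)b)$, and
\begin{equation}\label{matrices}
t(a,b)=(\beta b,\ \alpha a),\qquad T_s(a,b)=(Qb,\ a+\xi b),
\end{equation}
where $\xi=\sum_{x\ne0}\tau_1(-[x]^{-1})\otimes\tau_2([x])$. The first formula comes from $t=\diag(1,\varpi_D)s$ and $st=\diag(\varpi_D,1)$. The second comes from $f(u_xs)=f(s)$ and \eqref{bruhat}.

\begin{theorem}\label{thm:ps}
The representation $\pi$ is integral if and only if \eqref{emerton} holds.
\end{theorem}

\begin{proof}
Conditions \eqref{emerton} say that the scalars $(\alpha\beta)^{\pm d}$, $(Q\alpha)^d$ and $\beta^d$ lie in $\cO$.

$(\Longrightarrow)$ Some lattice in $V_1$ is stable under $t^{\pm1}$ and $T_s$. Hence $t^{2d}=(\alpha\beta)^d$ is a unit, and the eigenvalues of $T_st$ are integral. By \eqref{matrices},
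\begin{equation}\label{U}
T_st\,(a,b)=(Q\alpha a,\ \xi\alpha a+\beta b).
\end{equation}
So the eigenvalues of $(T_st)^d$ are $(Q\alpha)^d$ and $\beta^d$.

$(\Longleftarrow)$ The operators $(\alpha\beta)^{\pm1}$, $Q\alpha$ and $\beta$ commute, are integral over $\cO$, and normalize the finite group $\rho(T\cap K)$. Together with that group they therefore generate a finite $\cO$-algebra. Let $\cL\subseteq W$ be a lattice stable under this algebra. Then
\[
\alpha\beta\cL=\cL,\qquad Q\alpha\cL\subseteq\cL\subseteq\alpha\cL,
\]
and both $\cL$ and $\alpha\cL$ are stable under $\rho(T\cap K)$, hence under $\xi$. By \eqref{matrices}, the lattice $M=\cL\oplus\alpha\cL$ is stable under $I$, $t^{\pm1}$ and $T_s$. Theorem \ref{thm:hecke} applies.
\end{proof}

This proves Theorem A. From now on $E$ is taken large enough. Let $\tau$ be absolutely irreducible and tamely ramified, of dimension $d'$. Let $|\cdot|$ be the absolute value of $D$ with $|\varpi_D|=Q^{-1}$, and put
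\[
\Pi=\Ind_B^G\bigl(\tau|\cdot|^{\kappa}\otimes\tau|\cdot|^{-\kappa}\bigr),\qquad \kappa=\tfrac12\bigl(1-\tfrac1{d'}\bigr).
\]
It is known that $\Pi$ has length two, with irreducible subrepresentation $\Sp(\tau)$ and irreducible quotient $\St(\tau)$. See \cite{Tad} and \cite[Theorem 2.2]{Rag}, and \cite{SZ} for the value $d/d'$ of the segment length that determines $\kappa$.

\begin{corollary}\label{cor:stsp}
If $\omega_\tau(\varpi_F)\in\cO^\times$, then $\St(\tau)$ and $\Sp(\tau)$ are integral.
\end{corollary}

\begin{proof}
Since $0\le\kappa\le1$, the representation $\Pi$ satisfies \eqref{emerton}. So $\Pi$ and its subrepresentation $\Sp(\tau)$ are integral. For $\St(\tau)$, apply Theorem \ref{thm:hecke} to the image of $M$ under the surjection $\Pi^{I(1)}\to\St(\tau)^{I(1)}$.
\end{proof}

\section{Integrality of locally algebraic representations}\label{sec4}

Let $\pi_{sm}$ be $\St(\tau)$ or $\Sp(\tau)$. The irreducible representations of $\GL_2(\FQ)$ with nonzero $I(1)$-invariants are the characters of the determinant, the twists of the Steinberg representation, and the irreducible principal series. Their dimensions are $1$, $Q$, $Q+1$, and their spaces of invariants have dimensions $1$, $1$, $2$. On these spaces $\det T_s$ equals $\pm Q$, $\pm1$, $-Q$ respectively. Let $n_{ch}$ and $n_{st}$ count the constituents of $\pi_{sm}^{K(1)}$ of the first two kinds. With $\val(Q)=1$, we obtain
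\begin{align}
\dim\pi_{sm}^{I(1)}-2\,\val\det\bigl(T_s\mid\pi_{sm}^{I(1)}\bigr)&=n_{st}-n_{ch},\label{count1}\\
2\dim\pi_{sm}^{K(1)}-(Q+1)\dim\pi_{sm}^{I(1)}&\ge(Q-1)(n_{st}-n_{ch}).\label{count2}
\end{align}

\begin{lemma}\label{lem:inv}
As a representation of $T\cap K$, the space $\pi_{sm}^{I(1)}$ is $\tau\otimes\tau$. The number $n_{st}-n_{ch}$ is $d'$ for $\St(\tau)$ and $-d'$ for $\Sp(\tau)$.
\end{lemma}

\begin{proof}
Put $Y=0\oplus W\subseteq\Pi^{I(1)}$. By \eqref{matrices} and \eqref{U}, the operators $t^2$ and $T_st$ act on $Y$ as $\alpha\beta$ and $\beta$, and on $\Pi^{I(1)}/Y$ as $\alpha\beta$ and $Q\alpha$. Since $W$ is irreducible under $T$, both spaces are irreducible under $T\cap K$, $t^2$ and $T_st$. As $Y$ generates $\Pi$, it follows that $\Sp(\tau)\cap Y=0$.

Take $f\in\Sp(\tau)$ with $f(1)\ne0$. After translating by an element of $T$, we may assume that $f$ is fixed by the lower unipotent matrices in $I(1)$. By the Iwahori decomposition, the average of $f$ over $I(1)$ has the same value at $1$. So $\Sp(\tau)^{I(1)}\ne0$, and hence
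\[
\Sp(\tau)^{I(1)}\cong\Pi^{I(1)}/Y,\qquad\St(\tau)^{I(1)}\cong Y.
\]
This gives the first claim. Next, $\det(T_s)^2=\det(T_st)^2/\det(t^2)$ and $\val(\det\beta/\det\alpha)=2\kappa d'^2=d'^2-d'$. So $2\,\val\det T_s$ is $d'^2-d'$ for $\St(\tau)$ and $d'^2+d'$ for $\Sp(\tau)$. Now use \eqref{count1}.
\end{proof}

\begin{theorem}\label{thm:st}
Let $\pi_{alg}$ be irreducible. If $\pi=\St(\tau)\otimes\pi_{alg}$ has integral central character, then it is integral.
\end{theorem}

\begin{proof}
Let $k_0,\dots,k_Q$ represent $K/I$. The element $\gamma_i=k_itk_i^{-1}$ reverses the edge $k_ie_0$. By Lemma \ref{lem:inv} and \eqref{count2}, $2\dim V_0>(Q+1)\dim V_1$. So there are linear forms $\ell_+,\ell_-$ on $V_0$, not both zero, such that
\begin{equation}\label{match}
\ell_+(f)=\ell_-(\gamma_i^{-1}f)\qquad(f\in k_iV_1,\ 0\le i\le Q).
\end{equation}

Call a vertex even or odd according to its distance from $v_0$. We choose elements $g_v$ with $g_vv_0=v$, starting from $g_{v_0}=1$ and moving outwards. If the edge $g_vk_ie_0$ leads outwards from $v$ to $w$, put $g_w=g_v\gamma_i$ for $v$ even and $g_w=g_v\gamma_i^{-1}$ for $v$ odd. Then every edge, with even end $v$ and odd end $w$, has the form $g_vk_ie_0$ with $g_w=g_v\gamma_i$. Give $V_v$ the form $\ell_+\circ g_v^{-1}$ for $v$ even, and $\ell_-\circ g_v^{-1}$ for $v$ odd. By \eqref{match} these forms agree on the spaces $V_e$. By Lemma \ref{lem:tree} and induction on $n$, they extend to each $V_{S_n}$, and so to a nonzero linear form $\ell$ on $\pi$.

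Every $g\in G$ has the form $g_vk$ with $k\in\fK_0$, and then $\ell(gf)=\ell_\pm(kf)$ for $f\in V_0$. This is bounded in $g$, because $K$ is compact and $\varpi_D^d$ acts by a unit. Hence the $G$-stable module
\[
\Lambda=\{f\in\pi:\ell(gf)\in\cO\text{ for all }g\in G\}
\]
spans $\pi$. The tensor product of an irreducible smooth and an irreducible algebraic representation is irreducible \cite[Appendix, Theorem 1]{ST}. So the forms $\ell\circ g$ separate the points of $\pi$, and each $\Lambda\cap V_{S_n}$ is finitely generated. The successive quotients of these modules are torsion-free, so $\Lambda$ is free.
\end{proof}

Finally let $d=d'=2$. Let $F_2\subseteq D$ be the unramified quadratic extension of $F$ containing the lifts $[x]$, and embed it in $E$. The standard representation is $A=D^2\otimes_{F_2}E\cong E^4$. In \cite{NS} the central character is made integral by a twist $\det^{-1/4}$. Only the valuation of a twist affects integrality, so we take it unramified and absorb it into $\tau$.

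\begin{theorem}\label{thm:sp}
If $\pi=\Sp(\tau)\otimes A$ has integral central character, then it is integral.
\end{theorem}

\begin{proof}
The restriction of $\tau$ to $\cO_D^\times$ is $\theta\oplus\theta^q$, for a character $\theta\ne\theta^q$ of $\FQ^\times$. Write $\theta(x)^{1-q}=[x]^r$ with $0<r<Q-1$. Exchanging $\theta$ and $\theta^q$ replaces $r$ by $Q-1-r$, so we may assume that $p\nmid r$.

\smallskip
\noindent\textbf{Step 1}: \emph{The lattice.} By Lemma \ref{lem:inv}, $\Sp(\tau)^{I(1)}$ has a basis $m_j=t^jm_0$, $0\le j\le3$, on which $I$ acts by
\[
\theta\otimes\theta,\qquad\theta\otimes\theta^q,\qquad\theta^q\otimes\theta^q,\qquad\theta^q\otimes\theta.
\]
The same lemma gives $n_{ch}\ge2$, so the lines $Em_0$ and $Em_2$ are $K$-stable. The element $t^4=\varpi_F$ acts on $\Sp(\tau)$ by a scalar $\omega\in\varpi_F^{-1}\cO^\times$.

Since $T_s$ exchanges the two factors of a character, $T_sm_1=cm_3$ for some $c\in E^\times$. Since $T_s$ commutes with $t^2$, we get $T_sm_3=c\omega m_1$. Also $h_xm_1=\epsilon[x]^rm_1$ with $\epsilon=\theta(-1)$, so $Cm_1=0$, and \eqref{quad} gives $c^2\omega=Q$. Thus $(Q/c)^2=Q\omega\in\cO$, and $Q/c\in\cO$.

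Put $A_0=\cO_D^2\otimes_{\cO_{F_2}}\cO$ and $A_j=t^jA_0$. These lattices decrease with $j$, and $A_4=\varpi_FA_0$. They are all $I$-stable, and $A_0$, $A_2$ are $K$-stable. Let $R=\cO/\varpi_F\cO$, which is an $\FQ$-algebra. Then $A_0/A_2=R^2$ with the natural action of $\GL_2(\FQ)$, and $A_1/A_2=R\binom10$. The lattice
\[
M=\bigoplus_{j=0}^3m_j\otimes A_j\subseteq V_1
\]
is $\fK_1$-stable. By Proposition \ref{prop:glue}, it suffices to prove that $(K\cdot M)\cap V_1=M$.

\smallskip
\noindent\textbf{Step 2}: \emph{The intersection.} The summands of $M$ with $j=0,2$ are $K$-stable. Applying $\Sigma$ shows that the $K$-representation generated by $m_1$ and $m_3$ has $I(1)$-invariants $Em_1+Em_3$. In particular it meets $Em_0+Em_2$ trivially. So we need only consider an identity
\[
m_1\otimes a+m_3\otimes b=m_1\otimes a_\infty+m_3\otimes b_\infty+\sum_{x\in\FQ}u_xs\,(m_1\otimes a_x+m_3\otimes b_x),
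\]
with $a_\infty,a_x\in A_1$ and $b_\infty,b_x\in A_3$, and show that $a\in A_1$ and $b\in A_3$. The second assertion follows from the first by applying $t^2$, which preserves $K\cdot M$.

Fix $y\in\FQ$. Apply $\Sigma su_{-y}$ to the smooth factor alone, take the coefficient of $m_3$, and divide by $c$. By \eqref{bruhat},
\[
a=a_\infty+\epsilon\sum_{x\ne y}[x-y]^r\,u_xsa_x+(Q/c)\,u_ysb_y.
\]
The last term lies in $A_2$, and the others lie in $A_0$. Write $\lambda_x\binom10$ for the image of $a_x$ in $R^2$, including $x=\infty$. The image of $a$ is then
\[
\binom{\lambda_\infty}{0}+\epsilon\sum_{x\in\FQ}(x-y)^r\lambda_x\binom{x}{1}.
\]
This is a polynomial in $y$ of degree less than $Q$ which takes the same value at every point of $\FQ$. It is therefore constant. The coefficient of $y$ in its first coordinate is $-\epsilon r\sum_xx^r\lambda_x$, so $\sum_xx^r\lambda_x=0$ because $p\nmid r$. Up to sign, this sum is the second coordinate at $y=0$. Hence $a\in A_1$.
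\end{proof}

\end{document}
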